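\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setlist{itemsep=0em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\textup{\textsc{alg}}\xspace}
\newcommand{\algR}{\textup{\textsc{rand}}\xspace}
\newcommand{\Opt}{\textup{\textsc{opt}}\xspace}
\newcommand{\cost}[1]{\textup{cost}(#1)}

\title{\textbf{Simple Lower Bounds for Time-Optimal \textit{k}-Server}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent In the time-optimal $k$-server problem, the servers move in
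  parallel, and each step costs as much as the longest move made in it. Frei,
  Komm, Stocker, and Whittington proved lower bounds on the competitive ratio of
  $2k-1$ for deterministic and $k+H_k-1$ for randomized algorithms, using two
  layered graphs of diameter $3$. We derive both bounds from one pigeonhole
  argument on a graph of diameter $2$ that has a single kind of vertex and a
  single adjacency rule. A small change to the instances raises the randomized
  bound to $(1+1/e)k-2$.
\end{abstract}

\section{Introduction}

The \emph{$k$-server problem} of Manasse et al.~\cite{MMS88} asks an online
algorithm to move $k$ servers through a metric space so that each requested
point is visited before the next one is revealed. There are two natural ways to
charge for a step.

\begin{description}
  \item[The distance model.] The algorithm pays the sum of the distances covered
  by its servers. This is the classical problem.
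  \item[The time model.] The algorithm pays only the largest of these distances.
  This is the \emph{time-optimal $k$-server problem}.
\end{description}

The two main results of Frei et al.~\cite{FKSW25} say that the time model forces
a competitive ratio of $2k-1$ on deterministic algorithms and of $k+H_k-1$ on
randomized ones, where $H_k$ is the $k$-th harmonic number. The idea behind these
bounds is short, but its implementation takes many pages. We give an
implementation that is about as short as the idea.

\subsection{Related Work}

\paragraph*{The Distance Model.}
Deterministic algorithms cannot beat the ratio $k$ on any space with more than
$k$ points~\cite{MMS88}. Koutsoupias and Papadimitriou~\cite{KP95} proved that
the work-function algorithm is $(2k-1)$-competitive, and a recent preprint by
Coester et al.~\cite{CKZ26} lowers this to $k$. With randomization, the marking
algorithm is $2H_k$-competitive on uniform spaces~\cite{FKLMSY91}. Some spaces
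force a ratio of $\Omega((\log k)^2)$~\cite{BCR23}, and a matching upper bound
has been announced~\cite{OAI26}.

\paragraph*{The Time Model.}
This model goes back to Fiat et al.~\cite{FRR94}. Koutsoupias and
Taylor~\cite{KT04} noted that a ratio of $c$ in the distance model yields $ck$ in
the time model. They also proved an upper bound of $k(k+1)/2$ on trees and a lower
bound of $3$ for two servers on the line. Recent papers treat the offline
problem~\cite{Lom26} and cumulative requests on the line~\cite{Sch26}.

The closest work is that of Frei et al.~\cite[Thms.~6 and~8]{FKSW25}, and we know
of no other proof of either of their two bounds. (Our numbering and comparisons
refer to the arXiv version.) Their strategy is to imitate a star in each phase.
The first request is for a \emph{hub} that every offline server can reach in one
step. Each later request can be reached by one particular offline server, and the
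online algorithm has too few free servers to guard all of these positions.
Repeated requests keep it from reusing servers. We take this strategy from them.
The same star underlies the classical lower bounds for online metric
matching~\cite{KP93,KMV94,MNP06}, and repeating the earlier requests of a phase
is a standard device from paging~\cite{FKLMSY91}.

\subsection{Contribution}

We prove both bounds for every $k$ on finite unweighted graphs
(Theorems~\ref{thm:det} and~\ref{thm:rand}). The proofs use no outside results.
Two changes account for their brevity.

The first concerns the graph. To make the star repeatable, Frei et al.\ use three
layers, each divided into super-exponentially many blocks of hub and fringe
groups, and join them by four families of edges. They then distinguish cases by
the layer and the type of vertex that an online server occupies. In our graph, a
vertex is a name together with a list of names, and it is adjacent to the vertices
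whose names it lists. The adversary simply writes down the vertex it needs, and
no such cases arise. The graph is a finite variant of Rado's graph~\cite{Rad64},
in which two sets are adjacent if one is an element of the other.

The second concerns the repeated requests. Frei et al.\ repeat requests
adaptively in the deterministic proof, and in truncated subphases of random
length in the randomized one. We observe that a single pass over the earlier
requests is enough: an algorithm that moves during this pass has already paid the
one extra unit that we want from it. All phases thus have the same fixed shape,
and one lemma serves both theorems.

We also obtain somewhat stronger statements. The diameter drops from $3$ to $2$,
where a deterministic upper bound of $2k$ is known~\cite[Cor.~1]{FKSW25}.
Requesting several hubs per phase improves the randomized bound from
$k+\Theta(\log k)$ to $(1+1/e)k-2$ (Theorem~\ref{thm:hubs}). Our explicit graph is
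larger than the one with $\mathcal O(k^{k+2})$ vertices that Frei et al.\ use for
the deterministic bound, but the same argument works on a graph with only
$2^{\mathcal O(k)}$ vertices (Observation~\ref{obs:size}).

\section{Preliminaries}

We write $[n]\coloneqq\{1,\dots,n\}$ and $H_k\coloneqq\sum_{i=1}^k 1/i$.

\paragraph*{Online Algorithms and Competitive Analysis.}
An online algorithm must answer each request without seeing the later ones. Let
$\Opt(I)$ be a cheapest solution to the instance $I$. A deterministic online
algorithm \alg is \emph{$c$-competitive}, for $c\ge0$, if some constant $\alpha$
satisfies
\[
  \cost{\alg(I)}\le c\cdot\cost{\Opt(I)}+\alpha\qquad\text{for all instances } I.
\]
For a randomized algorithm, the left-hand side is replaced by its expectation
over the algorithm's random bits, which are independent of $I$.

\paragraph*{\boldmath The $k$-Server Problem.}
Our metric spaces are finite connected unweighted graphs with the shortest-path
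distance $d$. A \emph{configuration} $C$ places each server $i\in[k]$ on a vertex
$C(i)$, and it \emph{covers} these vertices. Given an initial configuration $C_0$
and requests $r_1,\dots,r_n$, a solution consists of configurations
$C_1,\dots,C_n$ with $C_t$ covering $r_t$. Its cost is
\[
  \sum_{t=1}^n\,\max_{i\in[k]}\, d\bigl(C_{t-1}(i),C_t(i)\bigr)\,.
\]
In particular, any step in which some server moves costs at least $1$. Our bounds
hold for every initial configuration.

\section{Results}

For $k=1$, the bounds $2k-1$ and $k+H_k-1$ both equal $1$, and they follow by
alternately requesting the two ends of a single edge. From now on, let $k\ge2$.

\subsection{The Construction}

\paragraph*{The Metric Space.}
Fix an integer $N\ge k^2+3k$. We call the elements of $[N]$ \emph{names}.

\begin{definition}
  The vertices of the graph $G_N$ are the pairs $(a,S)$ with $a\in[N]$,
  $S\subseteq[N]$, and $|S|\le k$. We call $a$ the \emph{name} and $S$ the
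  \emph{list} of the vertex. Distinct vertices $(a,S)$ and $(b,T)$ are adjacent if
  and only if $a\in T$ or $b\in S$.
\end{definition}

Any two vertices $(a,S)$ and $(b,T)$ are within distance $1$ of $(a,\{a,b\})$, so
$G_N$ has diameter~$2$. By the name of a server, we mean the name of the vertex
that it currently occupies.

\paragraph*{The Instances.}
An instance is a sequence of phases. A phase starts with a set $A$ of $k$ names
and requests $k$ vertices $y_1,\dots,y_k$ in $k$ \emph{rounds}, where round $j$
consists of the requests $y_1,\dots,y_j$:
\[
  y_1\;\mid\;y_1,y_2\;\mid\;y_1,y_2,y_3\;\mid\;\cdots\;\mid\;y_1,\dots,y_k\,.
\]
The vertices are the \emph{hub} $y_1\coloneqq(b_1,A)$ and
$y_j\coloneqq(b_j,\{a_j\})$ for $j\ge2$. Just before the last request of round
$j$, the adversary picks the names
\[
  b_j\in B_j\coloneqq[N]\setminus(A\cup\{b_1,\dots,b_{j-1}\})
  \quad\text{and, if $j\ge2$,}\quad
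  a_j\in A_j\coloneqq A\setminus\{a_2,\dots,a_{j-1}\}\,.
\]
Note that $|B_j|\ge N-2k+1>k(k+1)$ and $|A_j|=k-j+2$. The first phase starts with
$A=[k]$. Every later phase starts with the set $\{b_1,\dots,b_k\}$ of the phase
before it.

\paragraph*{Offline Cost.}
However the names are picked, one parallel move per phase suffices.

\begin{lemma}\label{lem:off}
  An instance with $p$ phases has optimal cost at most $p+1$.
\end{lemma}

\begin{proof}
  On the first request of each phase, we move the servers to $y_1,\dots,y_k$ and
  leave them there for the rest of the phase. In the first phase, this costs at
  most the diameter $2$. At the start of any later phase, the servers carry
  exactly the $k$ names in $A$. We send the server named $a_j$ to $y_j$ for each
  $j\ge2$, and the remaining server to $y_1$. The name of each server is on the
  list of its destination, so the step costs $1$.
\end{proof}

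\paragraph*{Online Cost.}
Let \alg be a deterministic online algorithm. Consider round $j$ of some phase,
and let $C$ be the configuration of \alg just before the last request $y_j$ of
this round. Call a name \emph{fresh} if it is neither the name nor on the list of
any vertex covered by $C$. All but at most $k(k+1)$ names are fresh.

\begin{lemma}\label{lem:on}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item If $b_j$ is fresh, then round $j$ costs \alg at least $1$.
    \item For $j\ge2$, there is a name $a^*\in A_j$, determined before $a_j$ and
    $b_j$ are picked, such that round $j$ costs \alg at least $2$ if $b_j$ is fresh
    and $a_j=a^*$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $b_j$ is fresh, then $C$ does not cover $y_j$, so the last request of the
  round costs at least~$1$. This proves (i). It also proves (ii), with any
  $a^*\in A_j$, if \alg has moved while serving the requests $y_1,\dots,y_{j-1}$
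  of this round.

  If it has not moved, then $C$ covers all of $y_1,\dots,y_{j-1}$, so $j-1$
  servers have names outside of~$A$. Only $k-j+1$ other servers exist, while
  $|A_j|=k-j+2$. Hence some $a^*\in A_j$ is not the name of any server. If $b_j$
  is fresh, every vertex $(a,S)$ covered by $C$ satisfies $a\ne b_j$, $a\ne a^*$,
  and $b_j\notin S$. It is thus neither equal nor adjacent to $(b_j,\{a^*\})$, and
  a request for this vertex costs at least $2$.
\end{proof}

\subsection{Lower Bounds for Deterministic Algorithms}

\paragraph*{\boldmath Lower Bound of $2k-1$.}
Against a deterministic algorithm, the adversary knows which names to pick.

\begin{theorem}\label{thm:det}
  On the finite graph $G_N$ with $N=k^2+3k$, every deterministic online algorithm
  for the time-optimal $k$-server problem has a competitive ratio of at least
  $2k-1$.
\end{theorem}

\begin{proof}
  In each round, pick a fresh $b_j\in B_j$, which exists because $|B_j|>k(k+1)$,
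  and pick $a_j=a^*$ if $j\ge2$. By Lemma~\ref{lem:on}, each phase costs the
  algorithm at least $1+2(k-1)=2k-1$. If the algorithm is $c$-competitive,
  Lemma~\ref{lem:off} gives $p(2k-1)\le c(p+1)+\alpha$ for all $p$. Hence
  $c\ge2k-1$.
\end{proof}

\paragraph*{A Smaller Graph.}
The following variant is not needed elsewhere. It replaces $G_N$ by a random
graph, using the extension property of Erd\H{o}s and R\'enyi~\cite{ER63}.

\begin{observation}\label{obs:size}
  The bound of Theorem~\ref{thm:det} also holds on a graph of diameter $2$ with
  $\mathcal O(k^28^k)$ vertices.
\end{observation}

\begin{proof}
  Let $m\coloneqq3k$. We need a graph in which, for all vertex sets $U\subseteq Z$
  with $|Z|\le m$, some vertex outside of $Z$ has exactly $U$ as its set of
  neighbors in $Z$. Such a graph has diameter $2$. It suffices to consider
  $|Z|=m$, so a uniformly random graph on $n$ vertices fails with probability at
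  most $(2n)^m(1-2^{-m})^{n-m}$. This is below $1$ for $n=10m^22^m$.

  We use the same rounds as before. Let $X$ be the set of vertices requested in
  the previous phase, or any $k$ vertices in the first phase. In round $j$, let
  $Z$ consist of $X$, the vertices $y_1,\dots,y_{j-1}$, and those covered by $C$.
  Obtain $y_1\notin Z$ from $U=X$. For $j\ge2$, obtain $y_j\notin Z$ from
  $U=\{x_j\}$, where $x_j\in X\setminus\{x_2,\dots,x_{j-1}\}$ is, if possible, not
  covered by $C$.

  The offline servers move from $x_j$ to $y_j$ and from the remaining vertex of
  $X$ to $y_1$, so the bound of Lemma~\ref{lem:off} holds. Online, the last
  request of each round costs at least $1$. If $j\ge2$ and the round has been free
  until then, $j-1$ servers are outside of $X$. Then one of the $k-j+2$ candidates
  for $x_j$ is uncovered, and $y_j$ costs $2$. Again, each phase costs at least
  $2k-1$.
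\end{proof}

\subsection{Lower Bounds for Randomized Algorithms}

\paragraph*{\boldmath Lower Bound of $k+H_k-1$.}
Against a randomized algorithm, the adversary guesses the names. The averaging
step below is the easy direction of Yao's principle~\cite{Yao77}.

\begin{theorem}\label{thm:rand}
  For every $\eps>0$ and all sufficiently large $N$, every randomized online
  algorithm for the time-optimal $k$-server problem on $G_N$ has a competitive
  ratio of at least $k+H_k-1-\eps$. In particular, no ratio below $k+H_k-1$ is
  achievable on general metric spaces.
\end{theorem}

\begin{proof}
  In each round, pick $b_j\in B_j$ and $a_j\in A_j$ uniformly and independently.
  This defines a distribution on instances with $p$ phases that does not depend on
  the algorithm \algR. Fix the random bits of \algR, which makes it
  deterministic, and condition on all names picked before a given round $j$. Then
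  $b_j$ is fresh with probability at least $1-\delta$, where
  $\delta\coloneqq k(k+1)/(N-2k+1)$. Independently, for $j\ge2$, we have $a_j=a^*$
  with probability $1/(k-j+2)$. By Lemma~\ref{lem:on}, the expected cost of a
  phase is at least
  \[
    (1-\delta)\biggl(1+\sum_{j=2}^k\Bigl(1+\frac1{k-j+2}\Bigr)\biggr)
    =(1-\delta)(k+H_k-1)\,.
  \]
  This remains true after averaging over the random bits. If \algR is
  $c$-competitive, Lemma~\ref{lem:off} bounds its expected cost on each of our
  instances by $c(p+1)+\alpha$. Therefore $p(1-\delta)(k+H_k-1)\le c(p+1)+\alpha$
  for all $p$, and so $c\ge(1-\delta)(k+H_k-1)$. Finally, $\delta\to0$ as
  $N\to\infty$.
\end{proof}

\paragraph*{\boldmath Lower Bound of $(1+1/e)k-2$.}
With $h$ hubs per phase, the algorithm is short of $h$ servers instead of one,
and guessing becomes easier.

\begin{theorem}\label{thm:hubs}
  Theorem~\ref{thm:rand} holds with $k+h(H_k-H_h)$ in place of $k+H_k-1$ for every
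  $h\in[k]$. For a suitable $h$, this value exceeds $(1+1/e)k-2$.
\end{theorem}

\begin{proof}
  Keep the rounds and the names $b_j$, but let $y_j\coloneqq(b_j,A)$ for all
  $j\le h$. For $j>h$, let $y_j\coloneqq(b_j,\{a_j\})$ with $a_j$ uniform in
  $A_j\coloneqq A\setminus\{a_{h+1},\dots,a_{j-1}\}$. Now $|A_j|=k-j+1+h$.

  Lemma~\ref{lem:off} still holds, since the $h$ offline servers not named
  $a_{h+1},\dots,a_k$ can move to the $h$ hubs. Lemma~\ref{lem:on}(i) is
  unaffected. For $j>h$, the proof of Lemma~\ref{lem:on}(ii) provides at least $h$
  valid choices of $a^*$: all of $A_j$ if the algorithm has already moved in the
  round, and all but at most $k-j+1$ names of $A_j$ otherwise. The expected cost
  of a phase is thus at least
  \[
    (1-\delta)\biggl(k+\sum_{j=h+1}^k\frac{h}{k-j+1+h}\biggr)
    =(1-\delta)\bigl(k+h(H_k-H_h)\bigr)\,,
  \]
  and we conclude as for Theorem~\ref{thm:rand}.

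  For $k\le4$, any $h$ is suitable because $k/e<2$. For $k\ge5$, take
  $h\coloneqq\lfloor(k+1)/e\rfloor-1\ge1$. Then
  $H_k-H_h\ge\ln\bigl((k+1)/(h+1)\bigr)\ge1$, so $h(H_k-H_h)\ge h>k/e-2$.
\end{proof}

\section{Conclusion}

Both lower bounds of Frei et al.\ come down to the fact that $k-j+1$ servers
cannot guard $k-j+2$ names. For deterministic algorithms, the worst ratio over
graphs of diameter $2$ is now known to lie between $2k-1$ and $2k$. Their
conjecture that $2k-1$ is achievable on all metric spaces might be tested on this
class first.

For randomized algorithms, Frei et al.\ suggested that passing from the distance
model to the time model adds $k-1$ to the ratio. On $G_N$, it can add more. All
nonzero distances there are $1$ or $2$, so the marking
algorithm~\cite{FKLMSY91} is $4H_k$-competitive in the distance model. By
Theorem~\ref{thm:hubs}, the two ratios differ by at least
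$(1+1/e)k-\mathcal O(\log k)$ once $N$ is large enough. We do not know whether
the constant $1+1/e$ is the right one on these graphs.

{\small
\begin{thebibliography}{99}

\bibitem{BCR23}
S.~Bubeck, C.~Coester, and Y.~Rabani.
The randomized $k$-server conjecture is false!
In \emph{Proc.\ STOC}, 2023.

\bibitem{CKZ26}
C.~Coester, E.~Koutsoupias, and M.~Zbysi\'nski.
The $k$-server conjecture is true.
arXiv:2609.15979, 2026.

\bibitem{ER63}
P.~Erd\H{o}s and A.~R\'enyi.
Asymmetric graphs.
\emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 14:295--315, 1963.

\bibitem{FKLMSY91}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{J.\ Algorithms}, 12(4):685--699, 1991.

\bibitem{FRR94}
A.~Fiat, Y.~Rabani, and Y.~Ravid.
Competitive $k$-server algorithms.
\emph{J.\ Comput.\ Syst.\ Sci.}, 48(3):410--428, 1994.

\bibitem{FKSW25}
F.~Frei, D.~Komm, M.~Stocker, and P.~Whittington.
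Time-optimal $k$-server.
arXiv:2503.05589, March 2025. Conference version in \emph{Proc.\ ISAAC},
LIPIcs 359, pages 32:1--32:17, 2025.

\bibitem{KP93}
B.~Kalyanasundaram and K.~Pruhs.
Online weighted matching.
\emph{J.\ Algorithms}, 14(3):478--488, 1993.

\bibitem{KMV94}
S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani.
On-line algorithms for weighted bipartite matching and stable marriages.
\emph{Theor.\ Comput.\ Sci.}, 127(2):255--267, 1994.

\bibitem{KP95}
E.~Koutsoupias and C.~H. Papadimitriou.
On the $k$-server conjecture.
\emph{J.\ ACM}, 42(5):971--983, 1995.

\bibitem{KT04}
E.~Koutsoupias and D.~S. Taylor.
The CNN problem and other $k$-server variants.
\emph{Theor.\ Comput.\ Sci.}, 324(2--3):347--359, 2004.

\bibitem{Lom26}
O.~Lomachenko.
On the offline version of the time-optimal $k$-server problem.
arXiv:2609.25180, 2026.

\bibitem{MMS88}
M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
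Competitive algorithms for on-line problems.
In \emph{Proc.\ STOC}, pages 322--333, 1988.

\bibitem{MNP06}
A.~Meyerson, A.~Nanavati, and L.~Poplawski.
Randomized online algorithms for minimum metric bipartite matching.
In \emph{Proc.\ SODA}, 2006.

\bibitem{OAI26}
OpenAI.
Squared-logarithmic randomized $k$-server on arbitrary metrics.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Rad64}
R.~Rado.
Universal graphs and universal functions.
\emph{Acta Arith.}, 9:331--340, 1964.

\bibitem{Sch26}
H.~Schwede.
Logarithmic bounds for the time-optimal $k$-server problem on the line with
cumulative requests.
arXiv:2611.40928, 2026.

\bibitem{Yao77}
A.~C.-C. Yao.
Probabilistic computations: Toward a unified measure of complexity.
In \emph{Proc.\ FOCS}, pages 222--227, 1977.

\end{thebibliography}
}

\end{document}
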